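\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Qt}{\tilde{\mathcal{Q}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
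\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Dilations, contextuality and dismantlable hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the dilating contextuality scenarios of Anoussis, Chatzinikolaou
and Todorov. A scenario is dilating if and only if its polytope of
probabilistic models has deterministic extreme points and has neither the
triangular bipyramid nor the octahedron as a section. Equivalently, the
hypergraph can be dismantled one vertex at a time. The property is therefore
decidable in polynomial time, and its failure is always witnessed on a qubit.
We then determine all pairs of scenarios over which projective and positive
operator representations yield the same no-signalling models. The answer is
the same for the finite dimensional, spatial, approximate and commuting types.
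Finally, we show that the commuting and the enveloping tensor products of
hypergraph operator systems agree for dilating scenarios, but not in general.
This answers two questions of the above authors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s_intro}

Naimark's dilation theorem is the reason why the theory of non-locality seldom
needs to distinguish positive operator valued measurements from projective
ones. In a Bell experiment, the measurements of one party have no outcomes in
common. They can be dilated simultaneously, and the usual classes of quantum
correlations do not depend on the kind of measurement in their definition
(see e.g.\ \cite{Fr}). In the contextuality scenarios of Ac\'in, Fritz,
Leverrier and Sainz \cite{AFLS}, measurements are the edges of a hypergraph and
may share outcomes. Simultaneous dilation can then fail, as De las Cuevas,
Drescher and Netzer showed for quantum magic squares \cite{DDN}.

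Anoussis, Chatzinikolaou and Todorov \cite{ACT} call a scenario $\G$
\emph{dilating} when each of its positive operator representations (POR's)
dilates to a projective representation (PR). They construct two universal
operator systems $\Ss_{\G}$ and $\Tt_{\G}$, and prove that $\G$ is dilating
precisely when these coincide \cite[Theorem 4.3]{ACT}. Dilating scenarios are
also the class over which several of their reformulations of the Connes
Embedding Problem range. The criterion $\Ss_{\G}=\Tt_{\G}$ involves all matrix
levels, and leaves open which hypergraphs satisfy it. It is verified in
\cite[Theorem 4.12]{ACT} when all pairs of edges have the same intersection.
In related work, POR's are studied through polytopes in \cite{BNS}, and
obstructions to dilation in the sheaf theoretic setting appear in \cite{AS}.
Netzer \cite{Ne} examines the Arveson boundary of free polyhedra, identifying
it with pairs of projective measurements for a product of two simplices.

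In this paper we give a complete classification (Theorem \ref{th_main}). Let
$\Gg(\G)$ be the polytope of probabilistic models of $\G$. We prove that
\begin{quote}
\emph{$\G$ is dilating if and only if the extreme points of $\Gg(\G)$ are
deterministic and no interval in its face lattice is the face lattice of a
triangular bipyramid or of an octahedron.}
\end{quote}
These scenarios are also the ones that can be reduced to a trivial scenario by
deleting \emph{twin} vertices, a procedure that extends the elimination of
simplicial vertices in a chordal graph. It follows that the dilation property
can be decided in polynomial time. When it holds, a POR on $\Hh$ dilates to
$\Hh^{d+1}$, where $d=\dim\Gg(\G)$, with entries in the von Neumann algebra
that the POR generates. When it fails, it fails for a POR on $\C^2$.

Our second result concerns no-signalling models over two scenarios $\G$ and
$\Hb$. For each type ${\rm t}\in\{{\rm q},{\rm qs},{\rm qa},{\rm qc}\}$ there is
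an inclusion
\begin{equation}\label{eq_inc}
\Qq_{\rm t}(\G,\Hb)\subseteq\Qt_{\rm t}(\G,\Hb)
\end{equation}
between the classes defined through PR's and through POR's. By
\cite[Corollary 6.6]{ACT}, equality holds for ${\rm t}={\rm q},{\rm qa}$ if both
scenarios are dilating. The case ${\rm t}={\rm qc}$ is posed as
\cite[Question 10.1]{ACT}. We answer this question affirmatively and prove the
converse (Theorem \ref{th_pairs}): for each of the four types, equality holds in
\eqref{eq_inc} exactly when both scenarios are dilating, apart from one explicit
degenerate case in which all the models are classical. We also settle both parts
of \cite[Question 10.2]{ACT}, on the equality of the tensor products
$\Tt_{\G}\otimes_{\rm c}\Tt_{\Hb}$ and $\Tt_{\G}\otimes_{\rm e}\Tt_{\Hb}$
(Theorem \ref{th_ce}).

The main difficulty is to derive global structure from the absence of two
three-dimensional sections. We do this by showing that the semigroup generated
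by the facet inequalities of $\Gg(\G)$ is a complete intersection. Nakajima's
classification of toric complete intersections \cite{Na} then supplies a pair
of twins.

The paper is organised as follows. Section \ref{s_prel} contains background.
Dismantlable scenarios and their dilations are treated in Section \ref{s_dism},
and the complete intersection theorem is proved in Section \ref{s_cones}. In
Section \ref{s_obs} we turn a forbidden section into a two-qubit model with no
projective realisation. Sections \ref{s_class} and \ref{s_ns} contain the main
theorems.

We write $[n]=\{1,\dots,n\}$. The rank one operator
$\zeta\mapsto\langle\zeta,\xi\rangle\xi$ is denoted by $\xi\xi^*$, and the
indicator function of a set $U$ by $\chi_U$.

\section{Preliminaries}\label{s_prel}

\subsection{Scenarios and their representations}

A \emph{contextuality scenario} is a finite hypergraph $\G=(V,E)$ whose edges
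cover $V$. A \emph{POR} of $\G$ on a Hilbert space $\Hh$ is a family
$(A_x)_{x\in V}$ of positive operators with $\sum_{x\in e}A_x=I$ for all
$e\in E$. A \emph{PR} is a POR consisting of projections. A POR is
\emph{dilatable} if $A_x=J^*P_xJ$, $x\in V$, for a PR $(P_x)$ and an isometry
$J$.

The POR's on $\C$ are the \emph{(probabilistic) models} of $\G$. They form a
polytope $\Gg(\G)\subseteq\R^V$, which we always assume to be non-empty, as in
\cite{ACT}. A model is \emph{deterministic} if it takes values in $\{0,1\}$. We
call $\G$ \emph{integral} if all extreme points of $\Gg(\G)$ are deterministic,
that is, if all models of $\G$ are classical.

Let $L_{\G}$ be the space of real affine functions on $\Gg(\G)$, and let
$C_{\G}$ be the cone of non-negative ones. By Farkas' Lemma, $C_{\G}$ is
generated by the coordinate functions $a_x:p\mapsto p(x)$. Vector states send
POR's to models. Hence POR's correspond, through $a_x\mapsto A_x$, to unital
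positive linear maps on $L_{\G}$.

A \emph{section} of a polytope is a polytope whose face lattice is an interval
in the face lattice of the former. Thus sections are obtained by repeatedly
taking faces and vertex figures, and only their combinatorial type matters. A
section will be called \emph{forbidden} if it is a triangular bipyramid or an
octahedron.

For scenarios $\G$ and $\Hb$, the class $\Qt_{\rm qc}(\G,\Hb)$ consists of the
functions $p(x,y)=\langle A_xB_y\psi,\psi\rangle$, where $(A_x)$ and $(B_y)$ are
POR's of $\G$ and $\Hb$ with $A_xB_y=B_yA_x$, and $\psi$ is a unit vector.
Requiring the POR's to act on the two legs of a tensor product gives
$\Qt_{\rm qs}$. Requiring in addition that the legs be finite dimensional gives
$\Qt_{\rm q}$, whose closure is $\Qt_{\rm qa}$. The classes $\Qq_{\rm t}$ are
defined in the same way using PR's. All of them lie in $\Qq_{\rm qc}$, which is
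closed by \cite[Theorem 6.4]{ACT}.

The next lemma is known; see Ramanathan, Tuziemski, Horodecki and Horodecki
\cite{RTHH}, and Sujan and Kunjwal \cite{SK}. We include its short proof.

\begin{lemma}\label{l_ext}
Let $p$ be an extreme point of $\Gg(\G)$. If $p(x)=\langle P_x\psi,\psi\rangle$,
$x\in V$, for a PR $(P_x)$ and a unit vector $\psi$, then $p$ is deterministic.
In particular, dilating scenarios are integral.
\end{lemma}

\begin{proof}
Fix $y\in V$. The function
$q(x)=\operatorname{Re}\langle P_x\psi,P_y\psi\rangle-p(x)p(y)$ sums to zero over
every edge and vanishes wherever $p$ does. Thus $p\pm\varepsilon q$ are models
for small $\varepsilon$, and $q=0$. In particular, $0=q(y)=p(y)-p(y)^2$.
\end{proof}

\subsection{Toric ideals}

Let $b_1,\dots,b_N$ be non-zero elements of a lattice that generate a pointed
cone $C$ of dimension $n$, and let $S$ be the monoid they generate. Their
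\emph{toric ideal} $\mathcal I$ is the kernel of the canonical map
$\C[X_1,\dots,X_N]\to\C[S]$. We grade the polynomial ring by $\deg X_j=b_j$ and
set $\mm=(X_1,\dots,X_N)$. We use the following standard facts; see
\cite[Chapters 7 and 8]{MS} for background.
\begin{itemize}
\item[(T1)] The ideal $\mathcal I$ is generated by differences $X^\mu-X^\nu$ of
monomials of equal degree. A homogeneous generating set is minimal exactly when
it gives a basis of $\mathcal I/\mm\mathcal I$. Hence all minimal homogeneous
generating sets have the same degrees, counted with multiplicity.
\item[(T2)] If binomials $X^\mu-X^\nu$ generate $\mathcal I$, then their
\emph{exponent vectors} $\mu-\nu$ span the space of linear relations among the
$b_j$, which has dimension $N-n$.
\item[(T3)] Let $F$ be a face of $C$. The members of a (minimal) homogeneous
generating set of $\mathcal I$ with degree in $F$ form a (minimal) generating
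set of the toric ideal of those $b_j$ that lie in $F$.
\end{itemize}
The last fact holds because a sum of elements of $C$ lies in $F$ only if each
summand does. Note also that two monomials of equal degree with a common
variable differ by an element of $\mm\mathcal I$.

The algebra $\C[S]$ is a \emph{complete intersection} if $\mathcal I$ is
generated by $N-n$ elements. We state Nakajima's theorem \cite{Na} in terms of
the cone $C$. The usual formulation \cite[Theorem 2.12]{DH} says that the dual
cone is the cone over the lattice polytope $\{t_0=1,\ 0\le t_i\le h_i\}$.

\begin{theorem}[Nakajima]\label{th_nak}
Let $\Lambda$ be a lattice of rank $d+1\geq2$, and let
$C\subseteq\Lambda\otimes\R$ be a pointed rational polyhedral cone with
non-empty interior. Suppose that $\C[C\cap\Lambda]$ is a complete intersection.
Then $\Lambda$ has a basis $t_0,\dots,t_d$ such that $C=C_d$, where
\[
C_0=\R_+t_0,\qquad C_i=C_{i-1}+\R_+t_i+\R_+(h_i-t_i),\quad i\in[d],
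\]
for some non-zero $h_i\in C_{i-1}\cap\Lambda$. Moreover, $t_0$ takes the value
$1$ on the primitive generators of the extreme rays of the dual cone.
\end{theorem}

\section{Dismantlable scenarios}\label{s_dism}

In this section we introduce the class of hypergraphs that will turn out to be
the dilating ones, and construct their dilations. For vertices $x,z$ of
$\G=(V,E)$, write $x\preceq z$ if $p(x)\le p(z)$ for every model $p$, and let
$U(x)=\{z\in V:x\preceq z\}$. Let $\G-x$ be the scenario obtained by removing
$x$ from $V$ and from every edge.

\begin{definition}\label{d_dism}
Vertices $x$ and $y$ are \emph{twins} if they are incomparable with respect to
$\preceq$ and
\[
|e\cap U(x)|=|e\cap U(y)|,\qquad e\in E.
\]
The scenario $\G$ is \emph{dismantlable} if either it has a unique model and
this model is deterministic, or it has twins $x,y$ such that $\G-x$ is
dismantlable.
\end{definition}

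Call a vertex \emph{null} if every model vanishes at it. Two distinct non-null
vertices that lie in exactly the same edges are twins, since weight can be moved
freely between them. In particular, Bell scenarios, whose edges are pairwise
disjoint, are dismantlable.

Given twins $x,y$, set $w=\chi_{U(x)}-\chi_{U(y)}$. Then $w(x)=1$, $w(y)=-1$,
and $w$ sums to zero over every edge. The relation $x\preceq z$ implies
$A_x\le A_z$ in every POR $(A_z)$, and similarly for $y$. Consequently,
\begin{equation}\label{eq_move}
(A_z-w(z)A_x)_{z\in V}\quad\text{and}\quad(A_z+w(z)A_y)_{z\in V}
\quad\text{are POR's of }\G.
\end{equation}
We identify the POR's of $\G-x$ with the POR's of $\G$ that vanish at $x$. The
vertex $x$ is not null, because $x\not\preceq y$. By \eqref{eq_move},
$\Gg(\G)\subseteq\Gg(\G-x)+\R w$, so $\Gg(\G-x)$ is a facet of $\Gg(\G)$.

The inductive step below is a relative form of Naimark's construction for a
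single effect.

\begin{proposition}\label{p_dil}
Let $\G$ be dismantlable and $d=\dim\Gg(\G)$. Let $(A_z)$ be a POR of $\G$ in a
von Neumann algebra $\Nn\subseteq\mathcal B(\Hh)$. Then there is a PR $(P_z)$ of
$\G$ in $M_{d+1}(\Nn)$ such that $A_z$ is the $(1,1)$-entry of $P_z$, $z\in V$.
\end{proposition}

\begin{proof}
We use induction on $d$. If $\Gg(\G)=\{q\}$, then $A_z=q(z)I$ is already a
projection. Otherwise, let $x,y$ be twins with $\G-x$ dismantlable, and put
$A'_z=A_z-w(z)A_x$. This is a POR of $\G-x$. Hence there is a PR $(P'_z)$ in
$M_d(\Nn)$ with $J^*P'_zJ=A'_z$, where $J:\Hh\to\Hh^d$ is the inclusion of the
first summand.

By induction and Lemma \ref{l_ext}, $\G-x$ is integral. The vertex $y$ is not
null in $\G-x$, since the model $p-p(x)w$ takes the value $p(x)+p(y)$ at $y$.
Choose a deterministic model $q$ of $\G-x$ with $q(y)=1$, and let
$P''_z=P'_z\oplus q(z)I$. This is a PR of $\G$ in $M_{d+1}(\Nn)$.

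We have $A_x\le A_x+A_y=(P'_yJ)^*(P'_yJ)$. Thus there is a unique contraction
$D:\Hh^d\to\Hh$ that satisfies $DP'_yJ=A_x^{1/2}$ and vanishes on the orthogonal
complement of the range of $P'_yJ$. By uniqueness, its entries commute with the
unitaries of $\Nn'$, and so lie in $\Nn$. Also, $D=DP'_y$. The row
\[
R=\begin{bmatrix}D&(I-DD^*)^{1/2}\end{bmatrix}
\]
is a co-isometry with $R=RP''_y$. Therefore $T=R^*R$ is a projection in
$M_{d+1}(\Nn)$ with $T\le P''_y$. Its $(1,1)$-entry is $J^*D^*DJ=A_x$.

Set $P_z=P''_z+w(z)T$. These operators sum to $I$ over each edge, and the
$(1,1)$-entry of $P_z$ is $A_z$. If $w(z)=-1$, then $y\preceq z$, so
$T\le P''_y\le P''_z$. If $w(z)=1$, then \eqref{eq_move} gives
$P''_z+P''_y\le I$, so $T$ is orthogonal to $P''_z$. Hence every $P_z$ is a
projection.
\end{proof}

\section{Two-level cones and complete intersections}\label{s_cones}

In this section we show that an integral scenario without forbidden sections is
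dismantlable. Vertex figures have no canonical normalisation, so we work with
cones.

\subsection{Two-level cones and their minors}

Let $C$ be a pointed polyhedral cone spanning a real vector space $L$. We call
$C$ a \emph{two-level cone} if it is equipped with a set $\Aa$ of generators of
its extreme rays and a set $\Vv$ of generators of the extreme rays of its dual
cone, one for each ray, such that
\[
v(a)\in\{0,1\},\qquad v\in\Vv,\ a\in\Aa.
\]
The elements of $\Aa$ are called \emph{atoms}. If $\G$ is integral, then
$C_{\G}$ is a two-level cone: its atoms are among the functions $a_x$, and $\Vv$
consists of the evaluations at the extreme points of $\Gg(\G)$.

We order $L$ by $C$, and set
\[
\Lambda=\{f\in L:v(f)\in\Z\text{ for all }v\in\Vv\},\qquad S(C)=C\cap\Lambda.
\]
Then $\Lambda$ is a lattice spanning $L$. The elements of $\Aa$ are primitive in
$\Lambda$, and those of $\Vv$ are primitive in the dual lattice. Suppose that
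$0\neq f\in S(C)$ and that $a$ is an atom of the smallest face containing $f$.
Then $v(f)=0$ implies $v(a)=0$, so $f-a\in S(C)$. It follows that \emph{the atoms
generate the monoid $S(C)$}. (This argument is familiar from the theory of
compressed polytopes \cite{Su}.) Let $\mathcal I_C$ be the toric ideal of the
atoms. We call $f\in S(C)$ \emph{sharp} if $v(f)\le1$ for all $v\in\Vv$, and a
\emph{unit} if $v(f)=1$ for all $v\in\Vv$.

For faces $F'\subseteq F$ of $C$, the \emph{minor} $F/F'$ is the image of $F$ in
$\spann F/\spann F'$. Its extreme rays are generated by images of atoms, and its
facets are defined by functionals induced by elements of $\Vv$. Proportional
non-zero $0/1$-vectors are equal, so this makes $F/F'$ a two-level cone in a
canonical way. A minor of a minor is a minor. For an atom $a$ we write $C/a$ for
$C/\R_+a$. The facets of $C/a$ correspond to all the $v\in\Vv$ with $v(a)=0$,
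and $S(C/a)$ is the image of $S(C)$.

We name a cone after the combinatorial type of its bounded cross-sections, and
``prism'' will mean ``triangular prism'' unless a base is specified. The face
lattice of $C_{\G}$ is opposite to that of $\Gg(\G)$. Hence \emph{$\Gg(\G)$ has a
forbidden section if and only if $C_{\G}$ has a prism or a cube as a minor}.

\begin{lemma}\label{l_low}
\begin{itemize}
\item[(i)] A three-dimensional two-level cone is a triangle or a square. In the
latter case its atoms, listed cyclically, satisfy $b_1+b_3=b_2+b_4$.
\item[(ii)] A four-dimensional two-level cone with a square facet is a square
pyramid, a prism or a cube.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a $k$-gon, the matrix $[v(a)]$ is a circulant of rank three. Its
eigenvalues are $k-2$ and the numbers $-1-\omega$, where $\omega^k=1\ne\omega$.
At most one of them vanishes, so $k\le4$. If $k=4$, every $v$ takes the value
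$1$ on both $b_1+b_3$ and $b_2+b_4$.

(ii) Let $v\in\Vv$ define a square facet with atoms $b_i$, $i\in\Z_4$. Let
$v_i$ define the other facet through the edge $b_ib_{i+1}$. Any further element
of $\Vv$ vanishes on at most one $b_i$. By the relation in (i), it equals $1$ on
all of them. So $b_i$ lies in exactly three facets, and has exactly one
neighbour $c_i$ outside the square. The facet of $v_i$ is a triangle or a
square, whence
\[
c_{i+1}-c_i=\varepsilon_i(b_{i+1}-b_i),\qquad\varepsilon_i\in\{0,1\}.
\]
Summing over $i$ gives $\varepsilon_1=\varepsilon_3$ and
$\varepsilon_2=\varepsilon_4$.

If some $\varepsilon_i$ vanishes, the facets of $v,v_1,\dots,v_4$ close up to
the boundary of a square pyramid or of a prism. The facet graph is connected, so
there are no other facets. If all $\varepsilon_i$ equal $1$, then $c_i=b_i+f$
for a fixed $f$, and $v_j(f)=0$ for all $j$. The facet through $c_1c_2$ other
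than that of $v_1$ is therefore given by some $v'\notin\{v,v_1,\dots,v_4\}$.
Since $v'(b_i)=1$ for all $i$, it vanishes on all four $c_i$. We obtain a cube.
\end{proof}

\subsection{The complete intersection theorem}

\begin{theorem}\label{th_ci}
Let $C$ be a two-level cone with neither a prism nor a cube as a minor. Then
\begin{itemize}
\item[(a)] $C$ has a unit;
\item[(b)] the minimal homogeneous generators of $\mathcal I_C$ have sharp degrees;
\item[(c)] $\C[S(C)]$ is a complete intersection.
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $n=\dim C$. If $n\le3$, then either $C$ is simplicial and
$\mathcal I_C=0$, or $C$ is a square with unit $b_1+b_3$ and
$\mathcal I_C=(X_1X_3-X_2X_4)$. The claims hold in both cases. Let $n\ge4$ and
$N=|\Aa|$. Fix a minimal generating set $g_1,\dots,g_r$ of $\mathcal I_C$
consisting of binomials. Let $m_i$ be the degree and $\gamma_i$ the exponent
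vector of $g_i$.

\smallskip\noindent\emph{Step 1: proof of} (a).
For each atom $a$, choose $u_a\in L$ representing the unit of $C/a$. If $a$ and
$b$ are adjacent atoms, then $u_a-u_b$ is annihilated by every $v\in\Vv$ that
vanishes on $a$ and $b$. Hence
\[
u_a-u_b=\lambda_{ab}\,a-\lambda_{ba}\,b
\]
for unique scalars $\lambda_{ab},\lambda_{ba}$. If $a,b,c$ span a triangular
face, then summing around the triangle gives $\lambda_{ab}=\lambda_{ac}$.
Suppose that $b$ and $c$ are the neighbours of $a$ in a square face. By Lemma
\ref{l_low}, a four-dimensional face containing this square is a pyramid, say
with apex $a'$. So again $\lambda_{ab}=\lambda_{aa'}=\lambda_{ac}$.

The graph of $C/a$ is connected, so $\lambda_a:=\lambda_{ab}$ does not depend on
$b$. The graph of $C$ is connected, so $u:=u_a-\lambda_aa$ does not depend on
$a$. Each $v\in\Vv$ vanishes on some atom $a$, and then $v(u)=v(u_a)=1$. Thus
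$u$ is a unit. Note that an element $f$ of $S(C)$ is sharp if and only if
$f\le u$, and is interior to $C$ if and only if $f\ge u$.

\smallskip\noindent\emph{Step 2: localisation.}
For an atom $a$, let $K_a=\{i\in[r]:m_i+a\text{ is not interior to }C\}$. We
claim that
\begin{gather}
\text{the vectors }\gamma_i,\ i\in K_a,\text{ are linearly independent;}
\label{eq_ind}\\
v(m_i)\le1\text{ whenever }i\in K_a,\ v\in\Vv\text{ and }v(a)=0.
\label{eq_sharp}
\end{gather}

Let a bar denote both the quotient map onto $C/a$ and the substitution $X_a=1$.
Let $\bar{\mathcal I}$ be the toric ideal of the family
$(\bar b)_{b\in\Aa\setminus\{a\}}$. Two elements of $S(C)$ with the same image
differ by an integer multiple of $a$. Hence each binomial in $\bar{\mathcal I}$
lifts to $\mathcal I_C$, and $\bar g_1,\dots,\bar g_r$ generate
$\bar{\mathcal I}$.

We obtain another generating set as follows. Choose one variable for each atom
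of $C/a$, and take minimal generators of $\mathcal I_{C/a}$ in these variables.
For each remaining variable, add a binomial equating it to a monomial in the
chosen ones. By induction, and because each $\bar b$ is sharp, this set has
$(N-1)-(n-1)$ elements, all of sharp degree. By (T1), there is $J\subseteq[r]$
with $|J|\le N-n$ such that the $\bar g_j$, $j\in J$, generate
$\bar{\mathcal I}$ and have sharp degrees in $C/a$. By (T2), their exponent
vectors are linearly independent, and hence so are the $\gamma_j$, $j\in J$.

It remains to show that $K_a\subseteq J$. Let $i\in K_a$, and let $F$ be a
proper face containing $m_i+a$. Suppose that $F$ has dimension $n_F$ and $N_F$
atoms. By induction and (T3), exactly $N_F-n_F$ indices $j\in[r]$ satisfy
$m_j\in F$. On the other hand, apply (T3) and (T2) to the face $F/a$ of $C/a$.
They show that at least $(N_F-1)-(n_F-1)$ indices $j\in J$ satisfy $m_j\in F$.
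So $J$ contains every such index, and in particular $i\in J$.

\smallskip\noindent\emph{Step 3: proof of} (b).
Let $m=m_i$, and suppose that $v_1(m)\ge2$ for some $v_1\in\Vv$.

Assume first that $m$ is interior. Then $m-u$ dominates an atom $b$, so
$a+b\le m$ for every atom $a$. Every monomial of degree $m$ therefore shares a
variable with a monomial of degree $m$ divisible by $X_b$. This gives
$g_i\in\mm\mathcal I_C$, contrary to (T1).

Hence $v_0(m)=0$ for some $v_0\in\Vv$. If $a$ is an atom with $v_1(a)=0$, then
$m+a$ is interior by \eqref{eq_sharp}, and so $v_0(a)=1$. Thus $\theta=v_0+v_1$
is at least $1$ on every atom. Now $\theta(u)=2$, and $u-a$ is a non-empty sum
of atoms. It follows that $\theta(a)=1$ and that $u-a$ is an atom, for every
$a\in\Aa$. The linear involution $f\mapsto\theta(f)u-f$ therefore permutes
$\Aa$, and its adjoint permutes $\Vv$ by $v\mapsto\theta-v$.

Only one functional equals $1$ on all atoms. The preceding paragraph applies to
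every pair $v_0,v_1$ with $v_0(m)=0$ and $v_1(m)\ge2$, so there is only one such
pair. Hence $v(m)=1$ for all $v\in\Vv\setminus\{v_0,v_1\}$. Such a $v$ exists,
and
\[
v_1(m)=\theta(m)=v(m)+(\theta-v)(m)=2.
\]
So $f=u-m$ satisfies $v_0(f)=1$, $v_1(f)=-1$, and $v(f)=0$ for all other
$v\in\Vv$. The atoms are precisely the elements of $S(C)$ at which $\theta=1$.
Thus translation by $f$ is a bijection from the atoms with $v_0=0$ onto the
atoms with $v_0=1$. The cross-section $C\cap\{\theta=1\}$ is then a product of a
segment and a polytope of dimension $n-2\ge2$. The latter has a triangular or a
square face, so $C$ has a prism or a cube as a face. This is a contradiction.

\smallskip\noindent\emph{Step 4: proof of} (c).
By (T2), it suffices to show that $\gamma_1,\dots,\gamma_r$ are linearly
independent. If $i\notin K_a$, then $0\le u-m_i\le a$ by (b). Hence
\begin{equation}\label{eq_two}
i\notin K_a\quad\Longrightarrow\quad m_i\in\{u,\,u-a\}.
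\end{equation}

Join two atoms $a,b$ if $a+b\le u$, and let $\Aa_1,\dots,\Aa_k$ be the connected
components of the resulting graph. The variables of a monomial of degree $u$ lie
in one component, and any two joined atoms occur together in such a monomial. So
two monomials of degree $u$ belonging to the same component differ by an element
of $\mm\mathcal I_C$. Regard each $g_i$ of degree $u$ as an edge between the
components of its two monomials. By (T1), these edges form a forest on $[k]$;
in particular, there are no loops.

If $m_i\ne u$, take any atom $b\le u-m_i$. All variables of $g_i$ are joined to
$b$, so $\gamma_i$ is supported in the component of $b$.

Suppose that $k=1$. Then no $m_i$ equals $u$. Assume that the $\gamma_i$ are
linearly dependent. By \eqref{eq_ind} and \eqref{eq_two}, for every atom $b$
there is an index $i(b)$ with $m_{i(b)}=u-b$. Fix an atom $a$. By
\eqref{eq_two}, the $N-1$ distinct indices $i(b)$, $b\ne a$, belong to $K_a$.
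Now \eqref{eq_ind} yields $N-1\le N-n$, a contradiction.

Suppose that $k\ge2$ and $\sum_ic_i\gamma_i=0$. Consider the linear map
\[
\R^{\Aa}\to L^k,\qquad
\gamma\mapsto\Big(\sum_{b\in\Aa_l}\gamma(b)\,b\Big)_{l\in[k]}.
\]
It annihilates $\gamma_i$ if $m_i\ne u$. It sends the other $\gamma_i$ to the
signed incidence vectors of the edges of a forest, multiplied by $u$. Hence
$c_i=0$ whenever $m_i=u$. The remaining relation splits over the components.
Fix $l$ and choose an atom $a\notin\Aa_l$. If $m_i\neq u$ and $\gamma_i$ is
supported in $\Aa_l$, then $m_i\ne u-a$, so $i\in K_a$ by \eqref{eq_two}. By
\eqref{eq_ind}, all $c_i$ vanish.
\end{proof}

\begin{proposition}\label{p_twins}
If $\G$ is integral and $\Gg(\G)$ has no forbidden section, then $\G$ is
dismantlable.
\end{proposition}

\begin{proof}
The hypotheses pass from $\G$ to $\G-x$, since $\Gg(\G-x)$ is a face of
$\Gg(\G)$. It therefore suffices to find twins when $d=\dim\Gg(\G)\ge1$. By
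Theorem \ref{th_ci}, we may apply Theorem \ref{th_nak} to $C=C_{\G}$. Its last
assertion shows that $t_0$ is the constant function $1$.

Let $\ell(f)$ be the coefficient of $t_d$ in $f\in L_{\G}$. The cone $C$ is
generated by $C_{d-1}\subseteq\ker\ell$, together with $t_d$ and $h_d-t_d$, at
which $\ell$ takes the values $1$ and $-1$. So these two elements span extreme
rays. Being primitive, they are atoms. Write $t_d=a_x$ and $h_d-t_d=a_y$.
Checking on generators, we see that
\begin{equation}\label{eq_ell}
f-\ell(f)a_x\in C\quad\text{and}\quad f+\ell(f)a_y\in C,\qquad f\in C.
\end{equation}

Set $w(z)=\ell(a_z)\in\Z$. Then $w$ sums to $\ell(1)=0$ over each edge. Choose a
deterministic model $p$ with $p(x)=1$. By \eqref{eq_ell}, $q=p-w$ is a model,
and it is deterministic. Thus $w$ takes values in $\{0,\pm1\}$, and $q(y)=1$. We
use \eqref{eq_ell} in each of the following cases.
\begin{itemize}
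\item If $w(z)=1$, then $x\preceq z$. Also $q(z)=0$, so $y\not\preceq z$.
\item If $w(z)=-1$, then $y\preceq z$. Also $p(z)=0$, so $x\not\preceq z$.
\item If $w(z)=0$, then $x\preceq z$ if and only if $y\preceq z$. To see this,
take $f=a_z-a_x$ for one implication and $f=a_z-a_y$ for the other.
\end{itemize}
Hence $w=\chi_{U(x)}-\chi_{U(y)}$. Since $w(x)=1$ and $w(y)=-1$, the vertices
$x$ and $y$ are twins.
\end{proof}

\section{A two-qubit obstruction}\label{s_obs}

In this section we show that a forbidden section can be detected by any second
party whose scenario is integral and whose polytope is not a simplex. Passing to
faces and face quotients in order to locate matricial obstructions is a method
used in \cite{FNT,Ne}. Our use of vanishing probabilities is in the spirit of
Hardy's argument \cite{Ha}.

Consider the following vectors in $\R^2$:
\begin{gather*}
\xi_1=(3,0),\quad\xi_2=(5,4),\quad\xi_3=(5,-4),\qquad
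\eta_1=(0,3),\quad\eta_2=(4,5),\quad\eta_3=(-4,5),\\
\zeta_{11}=(1,0),\quad\zeta_{22}=(0,1),\quad
\zeta_{12}=\tfrac1{\sqrt{41}}(5,-4),\quad\zeta_{21}=\tfrac1{\sqrt{41}}(4,5).
\end{gather*}
We have $\xi_j\xi_j^*-\eta_j\eta_j^*=\operatorname{diag}(9,-9)$ for $j\in[3]$.
The projections $\Theta_{ij}=\zeta_{ij}\zeta_{ij}^*$ satisfy
$\Theta_{11}+\Theta_{22}=\Theta_{12}+\Theta_{21}=I$. The positive maps in the
next two lemmas take values in the real symmetric $2\times2$ matrices.

\begin{lemma}\label{l_alice}
Suppose that $\G$ is integral and that $\Gg(\G)$ has a forbidden section. Then
there are a face $F'$ of $C_{\G}$, vertices $x_j,y_j$, $j\in[3]$, and a positive
linear map $\alpha$ on $L_{\G}$ vanishing on $F'$, such that
\[
\alpha(a_{x_j})=\xi_j\xi_j^*,\qquad\alpha(a_{y_j})=\eta_j\eta_j^*,\qquad j\in[3],
\]
and the class of $a_{x_j}-a_{y_j}$ modulo $\spann F'$ does not depend on $j$.
\end{lemma}

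\begin{proof}
Let $F/F'$ be a prism or a cube. Denote the atoms of its top facet by $f_j$, and
the corresponding atoms of its bottom facet by $f'_j$. By Lemma \ref{l_low} (i),
$f_j-f'_j$ does not depend on $j$. For the cube we choose the numbering so that
$f_4=f_2+f_3-f_1$, and likewise for $f'_4$. In both cases $f_1,f_2,f_3,f'_1$ is a
basis. So there is a linear map with $f_j\mapsto\xi_j\xi_j^*$ and
$f'_j\mapsto\eta_j\eta_j^*$, $j\in[3]$. For the cube, it sends $f_4$ to
$\operatorname{diag}(41,32)$ and $f'_4$ to $\operatorname{diag}(32,41)$. It is
therefore positive.

Compose this map with the quotient map on $\spann F$, and extend the result to a
linear map $\alpha_0$ on $L_{\G}$. Let $\varphi$ be a positive functional with
$C_{\G}\cap\ker\varphi=F$. For large $\lambda$, the map
$\alpha=\alpha_0+\lambda\varphi(\cdot)I$ is positive on every atom. Finally,
choose atoms $a_{x_j},a_{y_j}$ of $F$ that are mapped to $f_j,f'_j$.
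\end{proof}

The first paragraph of the next proof recovers the known description of
simplicial two-level polytopes as free sums of simplices (see \cite{BFF}).

\begin{lemma}\label{l_bob}
Suppose that $\Hb$ is integral and that $\Gg(\Hb)$ is not a simplex. Then there
are a face $F''$ of $C_{\Hb}$, an integer $k\ge2$, coordinate functions
$b_{ij}\in L_{\Hb}$, $i,j\in[k]$, and a positive linear map $\beta$ on $L_{\Hb}$
vanishing on $F''$, such that $\beta(b_{ij})=\Theta_{\min(i,2),\min(j,2)}$ and
\begin{equation}\label{eq_bob}
1+(k-2)b_{11}\equiv\sum_{i=2}^k(b_{1i}+b_{i1})\pmod{\spann F''}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be a minimal face of $\Gg(\Hb)$ that is not a simplex, and let
$\Omega$ be its set of extreme points. View the space $L$ of affine functions on
$\Pi$ as a subspace of $\R^\Omega$. The atoms of its positive cone are
restrictions of coordinate functions, and are the indicators of the complements
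of the facets. Call $s,s'\in\Omega$ equivalent if
$\chi_{\{s\}}-\chi_{\{s'\}}\in L$. Let $L_0\subseteq L$ be the space of functions
with zero sum on every equivalence class. The facets of $\Pi$ are simplices, so
the atoms of adjacent facets differ by an element of $L_0$. Hence
$L=L_0+\R1$. In other words, $L$ consists of the functions having the same
average on all classes. Its extreme non-negative elements are those supported on
one point of each class. As the atoms are $0/1$-valued, all classes have the
same size $k$. Since $\Pi$ is not a simplex, we have $k\ge2$, and there are
$n\ge2$ classes.

Identify $\Omega$ with $[n]\times[k]$, the rows being the classes. Let $b_{ij}$
be a coordinate function that restricts to the indicator of
$\{(1,i),(2,j),(3,j),\dots,(n,j)\}$. Let $F''=\{f\in C_{\Hb}:f|_\Pi=0\}$. Its
span is the kernel of the restriction map $L_{\Hb}\to L$. Both sides of
\eqref{eq_bob} equal $k-1$ on the first column of $\Omega$ and $1$ elsewhere,
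which proves \eqref{eq_bob}. Writing $\sigma(f)$ for the common row sum of
$f|_\Omega$, set
\[
\beta(f)=\sigma(f)\Theta_{22}+f(1,1)(\Theta_{12}-\Theta_{22})
+f(2,1)(\Theta_{21}-\Theta_{22}).
\]
This map factors through $L$ and sends each atom there to one of the four
projections $\Theta_{ij}$. It is thus positive, and it has the required values.
\end{proof}

\begin{proposition}\label{p_obs}
Let $\G$ and $\Hb$ be integral. Suppose that $\Gg(\G)$ has a forbidden section
and that $\Gg(\Hb)$ is not a simplex. Then some $p\in\Qt_{\rm q}(\G,\Hb)$,
realised on $\C^2\otimes\C^2$, does not belong to $\Qq_{\rm qc}(\G,\Hb)$.
\end{proposition}

\begin{proof}
We use the notation of the two lemmas, and write $b_y$ for the coordinate
functions of $\Hb$. The matrix $\alpha(1)$ dominates $\xi_1\xi_1^*$ and
$\eta_1\eta_1^*$, while $\beta(1)$ dominates $\Theta_{11}$ and $\Theta_{22}$. So
both are invertible. The POR's
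\[
A_x=\alpha(1)^{-1/2}\alpha(a_x)\alpha(1)^{-1/2},\qquad
B_y=\beta(1)^{-1/2}\beta(b_y)\beta(1)^{-1/2},
\]
and the normalisation of the vector
$(\alpha(1)^{1/2}\otimes\beta(1)^{1/2})(e_1\otimes e_1+e_2\otimes e_2)$ realise a
model
\[
p(x,y)=c\Tr\big(\alpha(a_x)\beta(b_y)\big),\qquad\text{where }c>0.
\]

Suppose that $p\in\Qq_{\rm qc}$. Let $\pi$ and $\rho$ be the linear maps on
$L_{\G}$ and $L_{\Hb}$ given by commuting PR's that realise $p$. After rescaling
the state vector $\psi$, we have
\[
\langle\pi(f)\rho(g)\psi,\psi\rangle=\Tr(\alpha(f)\beta(g)),
\qquad f\in L_{\G},\ g\in L_{\Hb}.
\]
If $a$ is an atom of $F'$, then $\pi(a)$ is a projection and
$\langle\pi(a)\psi,\psi\rangle=0$. Hence $\pi(\spann F')\psi=0$, and similarly
$\rho(\spann F'')\psi=0$. It follows that the vector
\[
\psi'=\pi(a_{x_j})\psi-\pi(a_{y_j})\psi
\]
does not depend on $j\in[3]$. By commutation, it is annihilated by
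$\rho(\spann F'')$.

If $b$ is a coordinate function with $\beta(b)=\zeta\zeta^*$, then
\[
\|\rho(b)\pi(a_{x_j})\psi\|=|\langle\xi_j,\zeta\rangle|,\qquad
\|\rho(b)\pi(a_{y_j})\psi\|=|\langle\eta_j,\zeta\rangle|,
\]
because a product of commuting projections is a projection. Write
$Q_{ij}=\rho(b_{ij})$. Observe that $\zeta_{11}\perp\eta_1$,
$\zeta_{12}\perp\eta_2$ and $\zeta_{21}\perp\xi_3$. Using the expressions for
$\psi'$ with $j=1,2,3$, respectively, we find that
\[
\|Q_{11}\psi'\|=3,\qquad\|Q_{1i}\psi'\|=\frac9{\sqrt{41}},\qquad
\|Q_{i1}\psi'\|=\frac9{\sqrt{41}},\qquad 2\le i\le k.
\]
On the other hand, apply $\rho(\cdot)\psi'$ to \eqref{eq_bob} and multiply by
$Q_{11}$. This gives
\[
(k-1)Q_{11}\psi'=\sum_{i=2}^kQ_{11}(Q_{1i}+Q_{i1})\psi'.
\]
Taking norms, we obtain $3\le18/\sqrt{41}$, which is false.
\end{proof}

\section{The classification of dilating scenarios}\label{s_class}

We now combine the three propositions. By \cite[Theorem 4.3]{ACT}, the
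conditions below are also equivalent to the equality $\Ss_{\G}=\Tt_{\G}$.

\begin{theorem}\label{th_main}
Let $\G$ be a contextuality scenario and $d=\dim\Gg(\G)$. The following are
equivalent:
\begin{itemize}
\item[(i)] $\G$ is dilating;
\item[(ii)] every POR of $\G$ on $\C^2$ is dilatable;
\item[(iii)] the extreme points of $\Gg(\G)$ are deterministic, and no section
of $\Gg(\G)$ is a triangular bipyramid or an octahedron;
\item[(iv)] $\G$ is dismantlable;
\item[(v)] every POR of $\G$ in a von Neumann algebra $\Nn$ is the
$(1,1)$-corner of a PR of $\G$ in $M_{d+1}(\Nn)$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are trivial, while
(iii)$\Rightarrow$(iv)$\Rightarrow$(v) are Propositions \ref{p_twins} and
\ref{p_dil}.

(ii)$\Rightarrow$(iii) For each extreme point $p$ of $\Gg(\G)$, the POR
$(p(x)I_2)_{x\in V}$ is dilatable. By Lemma \ref{l_ext}, $\G$ is integral.
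Suppose that $\Gg(\G)$ has a forbidden section. Let $\Hb$ consist of two disjoint
edges of size two. It is dilating by Proposition \ref{p_dil}, and $\Gg(\Hb)$ is a
square. Dilating both qubit POR's in Proposition \ref{p_obs}, we see that the
model constructed there lies in $\Qq_{\rm qs}\subseteq\Qq_{\rm qc}$. This is a
contradiction.
\end{proof}

\begin{corollary}\label{c_poly}
It can be decided in time polynomial in $|V|+|E|$ whether a scenario
$\G=(V,E)$ is dilating.
\end{corollary}

\begin{proof}
The relation $\preceq$ is determined by $|V|^2$ linear programs, after which
twins can be found by inspection. If $x,y$ are any twins, then $\G$ is dilating
if and only if $\G-x$ is. Indeed, condition (iii) passes from $\G$ to $\G-x$,
and condition (iv) passes back. So we may delete twins, one at a time and in any
order, until none are left. It remains to check, again by linear programming,
whether the resulting polytope is a single deterministic point.
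\end{proof}

\begin{example}\label{e_magic}
Let $\G_n$ be the magic square scenario, whose edges are the rows and the
columns of $[n]\times[n]$. For $n\ge3$, permutation matrices show that every set
$U(x)$ is a singleton. No two vertices lie in the same edges, so there are no
twins. We recover the fact that $\G_n$ is not dilating \cite{DDN,ACT}. Since
$\G_n$ is integral, all its POR's on $\C$ are dilatable. Thus the dimension two
in Theorem \ref{th_main} (ii) cannot be lowered.
\end{example}

\begin{example}\label{e_chordal}
Let $\Gamma$ be a finite graph. Adjoin a vertex $s_K$ for every maximal clique
$K$, and let $\G_\Gamma$ be the scenario with edges $K\cup\{s_K\}$. Its POR's
are the families of positive operators whose sum over each clique is at most
$I$. Its PR's are the families of projections that are orthogonal along the
edges of $\Gamma$. We claim that \emph{$\G_\Gamma$ is dilating if and only if
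$\Gamma$ is chordal}.

For a vertex $x$ of $\Gamma$, the scenarios $\G_\Gamma-x$ and $\G_{\Gamma-x}$
have the same models and the same deterministic models, up to the obvious
identification. By condition (iii), one is dilating if and only if the other is,
and the property passes to induced subgraphs. A chordal graph has a vertex $x$
lying in just one maximal clique $K$ \cite{Di}. Then $x$ and $s_K$ are twins,
and induction applies. If $\Gamma$ is a cycle of length at least four, then its
independent sets of size at most two show that all sets $U(z)$ are singletons.
No two vertices of $\G_\Gamma$ lie in the same edges, so there are no twins.
\end{example}

\begin{remark}
Null vertices do not affect the dilation property, and should be excluded from
the test in \cite[Proposition 4.14]{ACT}. For instance, the vertex $x_5$ of the
scenario in \cite[Remark 4.15]{ACT} is null. The models of that scenario form a
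segment with deterministic endpoints, so it is in fact dilating.
\end{remark}

\section{Projective and generalised no-signalling models}\label{s_ns}

In this section we determine when the inclusion \eqref{eq_inc} is an equality.
The commuting case relies on the control over the entries of the dilation in
Theorem \ref{th_main} (v). A dilation on an unspecified Hilbert space, as in the
proof of \cite[Corollary 5.7]{ACT}, does not provide this control.

\begin{lemma}\label{l_comm}
Let $(A_x)$ and $(B_y)$ be mutually commuting POR's of dilating scenarios $\G$
and $\Hb$ on $\Hh$. Then there are mutually commuting PR's $(P_x)$ and $(Q_y)$,
and an isometry $J$, such that $A_xB_y=J^*P_xQ_yJ$ for all $x$ and $y$.
\end{lemma}

\begin{proof}
Let $\Nn_1$ and $\Nn_2$ be the von Neumann algebras generated by the two POR's.
Theorem \ref{th_main} gives dilations in $M_k\otimes\Nn_1$ and
$\Nn_2\otimes M_l$, for some $k$ and $l$. These commute when viewed as acting on
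$\C^k\otimes\Hh\otimes\C^l$. Take $J\psi=e_1\otimes\psi\otimes e_1$.
\end{proof}

\begin{theorem}\label{th_pairs}
Let $\G$ and $\Hb$ be contextuality scenarios, and fix
${\rm t}\in\{{\rm q},{\rm qs},{\rm qa},{\rm qc}\}$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Qt_{\rm t}(\G,\Hb)=\Qq_{\rm t}(\G,\Hb)$;
\item[(ii)] every element of $\Qt_{\rm q}(\G,\Hb)$ realised on $\C^2\otimes\C^2$
belongs to $\Qq_{\rm qc}(\G,\Hb)$;
\item[(iii)] either both scenarios are dilating, or both are integral and one of
the polytopes $\Gg(\G)$, $\Gg(\Hb)$ is a simplex.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) We have
$\Qt_{\rm q}\subseteq\Qt_{\rm t}=\Qq_{\rm t}\subseteq\Qq_{\rm qc}$.

(ii)$\Rightarrow$(iii) A product of extreme points of $\Gg(\G)$ and $\Gg(\Hb)$
is realised by scalar POR's, and so lies in $\Qq_{\rm qc}$. Applying Lemma
\ref{l_ext} to its marginals, we see that both scenarios are integral. If neither
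polytope is a simplex, then by Proposition \ref{p_obs} and symmetry neither has
a forbidden section. By Theorem \ref{th_main}, both scenarios are dilating.

(iii)$\Rightarrow$(i) Suppose that both scenarios are dilating. The case
${\rm t}={\rm qc}$ follows from Lemma \ref{l_comm}. For
${\rm t}={\rm q},{\rm qs}$, dilate the two POR's separately using Theorem
\ref{th_main} (v), which preserves finite dimensionality. The case
${\rm t}={\rm qa}$ follows by taking closures.

Now suppose that both scenarios are integral and that $\Gg(\Hb)$ is a simplex,
with extreme points $q_1,\dots,q_k$. Let
$p(x,y)=\langle A_xB_y\psi,\psi\rangle$ be in $\Qt_{\rm qc}$. The positive map
associated with $(B_y)$ sends the barycentric coordinates to positive operators
$E_i$. These commute with every $A_x$, and $B_y=\sum_iq_i(y)E_i$. Hence
\[
p(x,y)=\sum_{i=1}^k\langle A_xE_i\psi,\psi\rangle\,q_i(y).
\]
Each function $x\mapsto\langle A_xE_i\psi,\psi\rangle$ is a non-negative
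multiple of a model of $\G$. So $p$ is a convex combination of products of
deterministic models, and $p\in\Qq_{\rm q}$. These convex combinations form a
closed set, with which all eight classes therefore coincide.
\end{proof}

We turn to tensor products. Let $C^*(\G)$ be the universal C*-algebra generated
by a PR of $\G$, and let $\Tt_{\G}$ be the span of its generators. The operator
system $\Tt_{\G}\otimes_{\rm e}\Tt_{\Hb}$ carries the structure inherited from
$C^*(\G)\otimes_{\max}C^*(\Hb)$ \cite[Section 6]{ACT}. A matrix over
$\Tt_{\G}\otimes_{\rm c}\Tt_{\Hb}$ is positive if its image is positive under
the product of any two unital completely positive maps with commuting ranges
\cite{KPTT}.

That an operator system in a finite dimensional abelian C*-algebra can
distinguish the minimal from the commuting tensor product is due to Kavruk
\cite{Ka}. The explicit example below uses the decomposition of a free product
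according to the first letter of a word, as in \cite{HP}.

\begin{theorem}\label{th_ce}
If $\G$ and $\Hb$ are dilating, then
$\Tt_{\G}\otimes_{\rm c}\Tt_{\Hb}=\Tt_{\G}\otimes_{\rm e}\Tt_{\Hb}$. The equality
fails if $\G=\G_3$ and $\Hb$ consists of two disjoint edges of size three.
\end{theorem}

\begin{proof}
Positivity in $\otimes_{\rm c}$ always implies positivity in $\otimes_{\rm e}$.
If the scenarios are dilating, Lemma \ref{l_comm} shows that the product of two
commuting unital completely positive maps is a compression of a representation
of $C^*(\G)\otimes_{\max}C^*(\Hb)$. This gives the converse.

For the second claim, recall that $C^*(\G_3)=C(S_3)$ \cite{Wa}. Its nine
generators are the indicators of the nine pairs consisting of an even and an odd
permutation. Identify $S_3$ with $[2]\times\Z_3$ so that the first coordinate
records parity. Then $\Tt_{\G_3}$ consists of the functions with equal sums on
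the two rows. Let $\omega=e^{2\pi{\rm i}/3}$. For $i\in[2]$, define
$z_i\in\Tt_{\G_3}$ by $z_i(j,k)=\delta_{ij}\omega^k$. Further,
$C^*(\Hb)=C^*(\Gamma)$, where $\Gamma=\Z_3*\Z_3$, and the generators $g_1,g_2$ of
$\Gamma$ lie in $\Tt_{\Hb}$. The element
\[
h=1\otimes1+\sum_{i=1}^2(z_i\otimes g_i+z_i^*\otimes g_i^*)
\]
is positive in $\Tt_{\G_3}\otimes_{\rm e}\Tt_{\Hb}$, since its value at each
point of $S_3$ is three times a projection.

Let $\lambda$ and $\rho$ be the left and the right regular representations of
$\Gamma$. Let $D_i$ be the diagonal operator on $\ell^2(\Gamma)$ with entry $15$
at the reduced words beginning with $g_i^{\pm1}$, entry $23/2$ at the identity,
and entry $8$ elsewhere. Then $D_1+D_2=23I$. The operators
\[
E_{i,k}=\tfrac1{69}\big(D_i-6\bar\omega^k\lambda(g_i)-6\omega^k\lambda(g_i)^*\big),
\qquad(i,k)\in[2]\times\Z_3,
\]
therefore sum to $I$. On each coset $\langle g_i\rangle s$, the operator
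$69E_{i,k}$ is conjugate by a diagonal unitary to
\[
\begin{bmatrix}c&-6&-6\\-6&15&-6\\-6&-6&15\end{bmatrix},
\qquad c\in\{8,23/2\}.
\]
For $c=8$ this matrix has eigenvalues $0$, $17$ and $21$. Hence $E_{i,k}\ge0$.
The associated unital completely positive map $\phi$ on $C(S_3)$ satisfies
$\phi(z_i)=-\frac6{23}\lambda(g_i)$. The space $\Tt_{\G_3}$ is spanned by $1$,
the $z_i$ and their adjoints, so $\phi(\Tt_{\G_3})$ commutes with
$\rho(\Tt_{\Hb})$. Finally,
\[
\langle(\phi\cdot\rho)(h)\delta_e,\delta_e\rangle=1-\tfrac{24}{23}<0.
\]
Thus $h$ is not positive in $\Tt_{\G_3}\otimes_{\rm c}\Tt_{\Hb}$.
\end{proof}

\section{Summary and outlook}

The equality $\Ss_{\G}=\Tt_{\G}$ is governed by the extreme points and the
three-dimensional sections of $\Gg(\G)$, and can be tested efficiently. The same
data decide when projective measurements suffice for no-signalling models.
Theorem \ref{th_pairs} gives an affirmative answer to \cite[Question 10.1]{ACT}.
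Theorem \ref{th_ce} answers the first part of \cite[Question 10.2]{ACT} in the
negative and the second part in the affirmative. The Kochen--Specker scenario of
\cite[Question 10.7]{ACT} has no deterministic model and so is not dilating,
although this already follows from the known Lemma \ref{l_ext}. For a scenario
that is not dilating, our results do not describe which individual POR's are
dilatable.

\section{Questions}

The two forbidden polytopes provide natural test cases for the problem, raised
in \cite[Question 10.6]{ACT}, of identifying the C*-envelope of $\Ss_{\G}$.

\begin{question}
What is the C*-envelope of $\Ss_{\G}$ when $\Gg(\G)$ is a triangular bipyramid
or an octahedron?
\end{question}

The model in Proposition \ref{p_obs} may be close to $\Qq_{\rm qc}$, because of
the large constant in the proof of Lemma \ref{l_alice}.

\begin{question}
When the inclusion $\Qq_{\rm qc}(\G,\Hb)\subseteq\Qt_{\rm qc}(\G,\Hb)$ is strict
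and the scenarios are integral, how small can the Hausdorff distance between the
two sets be in terms of the sizes of $\G$ and $\Hb$?
\end{question}

\end{document}
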